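\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{con}{Assumption}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sN}{\mathsf N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\UT}{\Upsilon_T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{\Large\bf A necessary and sufficient condition for large deviations of 2D stochastic Navier-Stokes equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\bigskip\noindent
{\bf Abstract.} We study the Freidlin-Wentzell large deviation principle (LDP) for the 2D Navier-Stokes equations with multiplicative jump noise, for both $H^1$-valued and $L^2$-valued solutions. First, suppose that the jump coefficient is Osgood continuous on balls in an exponential Orlicz norm. With no growth assumption, we prove that the LDP holds with a good rate function if and only if no control of finite entropy makes the skeleton equation blow up, and the jumps have all exponential moments along the skeleton trajectories. Second, we deduce explicit criteria which weaken all the integrability hypotheses in the theorem of Brze\'zniak, Peng and Zhai. Third, we prove that the Osgood condition is optimal. For every other modulus there is a bounded noise of finite activity for which the equation is globally well posed, but no LDP holds, whatever the rate function.

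\medskip\noindent
{\bf Keywords:} 2D stochastic Navier-Stokes equations, Poisson random measures, large deviation principle, Orlicz spaces, Osgood condition.

\section{Introduction}

This paper is about the small noise asymptotics of the 2D stochastic Navier-Stokes equations (SNSEs)
\begin{equation}\label{sns}
du^\eps+\big(Au^\eps+B(u^\eps)\big)dt=f\,dt+\eps\int_ZG(u^\eps(t-),z)\,\widetilde\sN^{1/\eps}(dz,dt),\qquad u^\eps(0)=u_0,
\end{equation}
where $\widetilde\sN^{1/\eps}$ is a compensated Poisson random measure with intensity $\eps^{-1}\nu(dz)dt$. Xu and Zhang \cite{XZ} proved an LDP for additive noise. Zhai and Zhang \cite{ZZ} treated multiplicative noise by the weak convergence method of \cite{BDM,BCD}. Brze\'zniak, Peng and Zhai \cite[Theorem 5.1]{BPZ} proved the LDP for solutions that are strong in the PDE sense. They assume that $G(\cdot,z)$ is Lipschitz on balls of $V$ and has linear growth in both $V$ and $H$. They also assume that each of the corresponding constants $L(z)$ lies in $L^2(\nu)$ and has Gaussian tails, that is, $\int_{\{L>1\}}e^{cL^2}d\nu<\infty$ for some $c>0$.

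Later work has mainly enlarged the class of equations. Wu, Zhai and Zhu \cite{WZZ} treat locally monotone equations in $D([0,T];H)$. They need only one exponential moment for the global Lipschitz constant, but Gaussian tails for the growth constant. To our knowledge these are the weakest tail conditions so far for SNSEs with a general multiplicative coefficient. Ganguly and Sundar \cite{GS} assume Gaussian tails for both constants. The result of Shen, Li and Sun \cite{SLS} on the primitive equations also assumes exponential integrability of both. All these conditions are only sufficient.

Our first aim is to find the exact condition. We regard $v\mapsto G(v,\cdot)$ as a map into the Orlicz space of $e^r-1-r$. If this map is Osgood continuous on balls, then Theorem \ref{main} says that the LDP holds with a good rate function exactly when the skeleton equation is globally solvable and the jumps have all exponential moments along its solutions. When these moments are bounded on balls, uniqueness for the skeleton equation can replace the Osgood condition. We assume no growth bound and no pointwise bound $L(z)$, and the SNSEs are allowed to explode.

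Our second aim is to give conditions that are easy to check (Corollaries \ref{cor1} and \ref{cor2}). In the setting of \cite{BPZ}, one exponential moment suffices for each of the constants, provided that $G(v,\cdot)$ has all exponential moments for each fixed $v$. This proviso is necessary. If the growth constants have Gaussian tails, then the Lipschitz constant needs no exponential moment at all: integrability of $\exp(cL/\log(e+L))$ is enough.

It is natural to hope that the hypotheses for well-posedness, together with light tails of the jumps, already give the LDP. Our third aim is to show that they do not. Theorem \ref{counter} gives a counterexample with bounded jumps for every modulus that violates the Osgood condition. In particular, $\log$ cannot be replaced by $\log^{1+\gamma}$ in the preceding paragraph.

Several of our tools come from earlier work. We use the variational representation of \cite{BDM}, the criterion of \cite{LSZZ}, and the well-posedness and Girsanov theorems of \cite{BPZ}. Orlicz spaces were used for large deviations of Poisson measures by L\'eonard \cite{Leo}, and moduli of Osgood type were used for Gaussian noise by Fang and Zhang \cite{FZ}. The role of exponential moments for L\'evy processes is classical \cite{LS}, and nearby large jumps are a known obstruction in the Skorokhod topology; see, e.g., \cite{BBRZ}. Agazzi, Andreis, Patterson and Renger \cite{AAPR} studied when a jump process can escape at finite cost from a set where its rates vanish. Our counterexample combines such an escape with a mechanism that triggers it for some values of $\eps$ and not for others.

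The paper is arranged as follows. Section \ref{s2} sets up the equations. Section \ref{s3} states the results, reduces the main theorem to three claims and proves the first claim. Sections \ref{s4} and \ref{s5} prove the other two. The corollaries are proved in Section \ref{s6} and the counterexample in Section \ref{s7}. Two appendices deal with the Orlicz norm and with the truncated skeleton equation.

\section{The stochastic Navier-Stokes equations (SNSEs)}\label{s2}

Let $D\subset\mathbb R^2$ be a bounded domain with smooth boundary. Let $H$ and $V$ be the usual spaces of divergence free fields for the no-slip problem, with norms $|v|_H=\|v\|_{L^2}$ and $\|v\|_V=\|\nabla v\|_{L^2}$. Let $A$ be the Stokes operator, with eigenvalues $\lambda_i$ and smooth $H$-orthonormal eigenfunctions $e_i$. Let $B(u,v)$ be the Leray projection of $(u\cdot\nabla)v$, and $B(u)=B(u,u)$; see \cite{Temam}. We treat two cases together:
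\[
(E_1,E,E_{-1})=(\mathcal D(A),V,H)\qquad\text{or}\qquad(E_1,E,E_{-1})=(V,H,V').
\]
The three norms are denoted by $\|\cdot\|_1,\|\cdot\|,\|\cdot\|_{-1}$. Let $|\cdot|_*$ be the $W^{1,4}$ norm in the first case and the $L^4$ norm in the second. The H\"older and Ladyzhenskaya inequalities give
\begin{equation}\label{B}
\|B(u,v)\|_{-1}\le C|u|_*|v|_*,\qquad |v|_*^2\le C\|v\|\,\|v\|_1 .
\end{equation}
Fix $T>0$, $u_0\in E$ and $f\in L^2(0,T;E_{-1})$. Put
\[
\UT=D([0,T];E)\cap L^2(0,T;E_1),\qquad \|x\|_{\Upsilon_t}=\sup_{s\le t}\|x(s)\|+\Big(\int_0^t\|x\|_1^2ds\Big)^{1/2}.
\]
As a topological space, $\UT$ carries the Skorokhod topology together with that of $L^2(0,T;E_1)$. It is Polish.

Let $M$ be a c\`adl\`ag $E$-valued path with $M(0)=0$. We say that $x\in\UT$ \emph{solves} $\NS(M)$ if
\[
x(t)+\int_0^t\big(Ax+B(x)\big)ds=u_0+\int_0^tf\,ds+M(t),\qquad t\le T.
\]
We write $\cS M$ for the solution $y\in\UT$ of $y(t)+\int_0^tAy\,ds=M(t)$. For paths of bounded variation and for square integrable martingales, respectively, we have the standard bounds
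\begin{equation}\label{lin}
\|\cS M\|_{\Upsilon_t}\le2\operatorname{Var}_{[0,t]}M,\qquad \EE\|\cS M\|_{\UT}^2\le C\,\EE\|M(T)\|^2 .
\end{equation}
The first follows from $\|e^{-\cdot A}v\|_{\UT}\le2\|v\|$, and the second from the It\^o formula and the Burkholder-Davis-Gundy inequality.

For $h\in L^1(0,T;E)$, the classical theory \cite[Chapter III]{Temam} gives a unique continuous solution $u=\mathcal N(h)$ of $\NS(\int_0^\cdot h)$. It satisfies
\begin{align}
\tfrac d{dt}|u|_H^2+\|u\|_V^2&\le\|f\|_{V'}^2+2\langle h,u\rangle_H,\label{en1}\\
\tfrac d{dt}\|u\|_V^2+|Au|_H^2&\le C|u|_H^2\|u\|_V^4+2|f|_H^2+2\langle h,u\rangle_V\qquad\text{if }E=V.\label{en2}
\end{align}
In particular, $\mathcal N$ maps bounded sets of $L^1(0,T;E)$ to norm bounded sets of $\UT$. The next lemma contains all the information on $B$ that the main proof needs.

\begin{lemma}\label{stab}
Let $x$ solve $\NS(M_1)$ and let $u$ solve $\NS(M_2)$, with $\|u\|_{\UT}\le\Lambda$. If $y=\cS(M_1-M_2)\in\UT$, then
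\[
\|x-u\|_{\Upsilon_t}\wedge1\le C_\Lambda\|y\|_{\Upsilon_t},\qquad t\le T.
\]
\end{lemma}
\begin{proof}
Put $w=x-u-y$ and $b=|u|_*+|x-u|_*$. Then $w(0)=0$ and $w'+Aw=B(u)-B(x)$. By \eqref{B} and Young's inequality,
\[
\tfrac d{dt}\|w\|^2+2\|w\|_1^2\le Cb\,(|w|_*+|y|_*)\|w\|_1\le\|w\|_1^2+Cb^4\|w\|^2+Cb^2|y|_*^2 .
\]
Let $\tau=\inf\{s:\|x-u\|_{\Upsilon_s}>1\}\wedge t$. Then $\int_0^\tau b^4\le C(\Lambda+1)^4$ and $\int_0^\tau|y|_*^4\le C\|y\|_{\Upsilon_t}^4$. Gronwall's lemma gives $\|w\|_{\Upsilon_\tau}\le C_\Lambda\|y\|_{\Upsilon_t}$, and hence a bound of the same form for $\|x-u\|_{\Upsilon_\tau}$. By right continuity, $\|x-u\|_{\Upsilon_\tau}\ge\|x-u\|_{\Upsilon_t}\wedge1$.
\end{proof}

Let $Z$ be a locally compact Polish space, exhausted by compact sets $Z_n\uparrow Z$. Let $\nu$ be a measure on $Z$ that is finite on compact sets. Let $\sN$ be the canonical Poisson random measure on $[0,T]\times Z\times[0,\infty)$ with intensity $dt\,\nu(dz)\,dr$, with its completed filtration. For a predictable $\varphi\ge0$, the random measure $\sN^\varphi$ counts the points $(t,z,r)$ of $\sN$ with $r\le\varphi(t,z)$, and $\widetilde\sN^\varphi=\sN^\varphi-\varphi\,\nu(dz)dt$. Throughout the paper we make the following assumption.

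\begin{con}\label{A1}
The map $G:E\times Z\to E$ is Borel, and $v\mapsto G(v):=G(v,\cdot)$ maps $E$ into $L^2(\nu;E)$ and is Lipschitz on balls.
\end{con}

For $R\ge1$ let $G_R(v)=G(\pi_Rv)$, where $\pi_R$ is the radial retraction of $E$ onto the ball of radius $R$. Then $G_R:E\to L^2(\nu;E)$ is bounded and Lipschitz. By \cite[Theorems 3.1 and 4.1]{BPZ}, equation \eqref{sns} with such a coefficient has a unique solution $u_R^\eps\in\UT$. Solutions with different $R$ agree until they leave the smaller ball. We put $u^\eps=u^\eps_R$ if $\sup_t\|u_R^\eps(t)\|\le R$ for some $R$. Otherwise the solution explodes, and we put $u^\eps=\partial$, an isolated point added to $\UT$. An LDP on $\UT$ means an LDP on $\UT\cup\{\partial\}$, with speed $1/\eps$, whose rate function is infinite at $\partial$. Under the assumptions of \cite{BPZ}, $u^\eps$ is the global solution constructed there.

Let $\ell(r)=r\log r-r+1$. For a Borel function $g:[0,T]\times Z\to[0,\infty)$ put
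\[
L_T(g)=\int_0^T\!\!\int_Z\ell(g)\,d\nu\,dt,\qquad a_g(t)=1+\int_Z\ell(g(t,z))\,\nu(dz).
\]
Let $S^N=\{g:L_T(g)\le N\}$ and $\mathbb S=\bigcup_NS^N$. The set $S^N$ is compact for vague convergence of the measures $g\,d\nu\,dt$; see \cite[Appendix]{BCD}. We call $g$ \emph{simple} if, for some $n$, it takes values in $[1/n,n]$ for $z\in Z_n$ and equals $1$ for $z\notin Z_n$. Every $g\in S^N$ has the simple approximations
\begin{equation}\label{gn}
g^{(n)}=\big((g\wedge n)\vee\tfrac1n\big)\one_{Z_n}+\one_{Z_n^c}\in S^N,\qquad |g^{(n)}-g|\le|g-1|.
\end{equation}
They converge to $g$ pointwise and in $S^N$. Let $\mathcal U^N$ be the set of predictable $\varphi$ that are simple with a deterministic $n$ and satisfy $L_T(\varphi)\le N$ a.s.

Write $u^\eps=\mathcal G^\eps(\sN^{1/\eps})$ and $u_R^\eps=\mathcal G_R^\eps(\sN^{1/\eps})$ with measurable maps $\mathcal G^\eps,\mathcal G^\eps_R$. For $\varphi\in\mathcal U^N$ define
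\[
X^{\eps,\varphi}=\mathcal G^\eps(\sN^{\varphi/\eps}),\qquad X_R^{\eps,\varphi}=\mathcal G_R^\eps(\sN^{\varphi/\eps}),\qquad F_R^g(t,v)=\int_ZG_R(v,z)(g(t,z)-1)\nu(dz).
\]

\begin{lemma}\label{rep}
The process $X=X_R^{\eps,\varphi}$ is adapted and solves $\NS\big(\int_0^\cdot F_R^\varphi(s,X)ds+M\big)$, where
\[
M(t)=\eps\int_0^t\!\!\int_ZG_R(X(s-),z)\,\widetilde\sN^{\varphi/\eps}(dz,ds).
\]
Moreover, $X^{\eps,\varphi}=X$ a.s.\ on the event that one of these two paths stays in the ball of radius $R$.
\end{lemma}
\begin{proof}
This is the argument of \cite[Lemma 7.1]{BPZ}. By \cite[Theorem 6.1]{BPZ}, there is a measure equivalent to $\PP$ under which $\sN^{\varphi/\eps}$ has the law that $\sN^{1/\eps}$ has under $\PP$. The stochastic integral in \eqref{sns} is the limit in probability of the pathwise integrals over $Z_n$. This statement, like any almost sure property of $\mathcal G^\eps_R$ and $\mathcal G^\eps$, is preserved by equality in law and by an equivalent change of measure. So $X$ solves \eqref{sns} with $G_R$ and with the integrator $\sN^{\varphi/\eps}-\eps^{-1}\nu\,dt=\widetilde\sN^{\varphi/\eps}+\eps^{-1}(\varphi-1)\nu\,dt$.
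\end{proof}

\section{Large deviation principle (LDP)}\label{s3}

\subsection{The hypotheses and the main results}

Let $\Phi(r)=e^r-1-r$. For an $E$-valued or scalar function $h$ on $Z$ put
\[
\|h\|_\Phi=\inf\Big\{c>0:\int_Z\Phi(\|h\|/c)\,d\nu\le1\Big\}.
\]
Let $L^\Phi=\{h:\|h\|_\Phi<\infty\}$, and let $M^\Phi$ be the closed subspace of those $h$ with $\int\Phi(\lambda\|h\|)d\nu<\infty$ for every $\lambda>0$. Thus $h\in L^2(\nu)$ lies in $L^\Phi$ if $\int_{\{\|h\|>1\}}e^{\lambda\|h\|}d\nu$ is finite for some $\lambda>0$, and in $M^\Phi$ if it is finite for all $\lambda$. We call a set $\mathcal C$ \emph{exponentially bounded} if $\sup_{h\in\mathcal C}\int\Phi(\lambda\|h\|)d\nu<\infty$ for every $\lambda$. The elementary facts that we need are collected in Lemma \ref{orl}.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0<\omega(r)$ for $r>0$. It is \emph{Osgood} if $\int_0^1dr/\omega(r)=\infty$. We shall use Bihari's lemma for such a modulus: if a bounded function $d\ge0$ satisfies $d(t)\le\eta+\int_0^ta\,\omega(d)\,ds$ with $a\ge0$ and $\int a\le C$, then $\sup d$ tends to $0$ as $\eta\to0$, uniformly in $a$ and $d$.

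The skeleton equation with control $g\in\mathbb S$ is
\begin{equation}\label{skel}
u'+Au+B(u)=f+\int_ZG(u,z)(g(t,z)-1)\,\nu(dz),\qquad u(0)=u_0 .
\end{equation}
A solution on $[0,t]$ is required to lie in $C([0,t];E)\cap L^2(0,t;E_1)$, with $\|G(u)\|\,|g-1|$ integrable on $[0,t]\times Z$.

\begin{con}\label{A2}
At least one of the following holds.
\begin{itemize}
\item[(O)] For every $R$ there is an Osgood modulus $\omega_R$ such that
\[
\|G(v_1)-G(v_2)\|_\Phi\le\omega_R(\|v_1-v_2\|)\qquad\text{for }\|v_1\|,\|v_2\|\le R.
\]
\item[(U)] $G$ maps balls to exponentially bounded sets, and for all $g\in\mathbb S$ and $t\le T$ equation \eqref{skel} has at most one solution on $[0,t]$.
\end{itemize}
\end{con}

Condition (O) concerns differences only. For example, it holds for every additive noise.

\begin{theorem}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, the following are equivalent.
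\begin{itemize}
\item[(i)] The family $\{u^\eps\}$ satisfies an LDP on $\UT$ with some good rate function.
\item[(ii)] For every sequence $\eps_n\to0$ and every $m>0$ there is a compact set $\cK\subset\UT$ with $\PP(u^{\eps_n}\notin\cK)\le e^{-m/\eps_n}$ for all large $n$.
\item[(iii)] For every $g\in\mathbb S$, equation \eqref{skel} has a solution $u^g$ on $[0,T]$, and $G(u^g(t))\in M^\Phi$ for all $t\in[0,T]$.
\end{itemize}
In that case $u^g$ is unique, and the rate function is
\[
I(k)=\inf\{L_T(g):g\in\mathbb S,\ u^g=k\}.
\]
The LDP bounds then also hold with interiors and closures taken for the norm $\|\cdot\|_{\UT}$.
\end{theorem}

\begin{corollary}\label{cor1}
Suppose that Assumption \ref{A1} and (O) hold, and that $G(0)\in L^\Phi$. Suppose also that
\[
\|\langle G(v),v\rangle_H\|_\Phi\le|v|_H\,\rho(|v|_H),\qquad \|\langle G(v),v\rangle_E\|_\Phi\le\|v\|\,\rho(\|v\|),\qquad v\in E,
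\]
where $\rho$ is continuous and nondecreasing, $\rho(r)\ge r$ and $\int_1^\infty dr/\rho(r)=\infty$. Then the LDP holds with a good rate function for all $u_0,f,T$ if and only if $G(v)\in M^\Phi$ for all $v\in E$. The rate function is then $I$.
\end{corollary}

\begin{corollary}\label{cor2}
Suppose that there are $L_R\in L^2(\nu)$ and $L\in L^\Phi$ such that
\begin{gather*}
\|G(v_1,z)-G(v_2,z)\|\le L_R(z)\|v_1-v_2\|\qquad\text{for }\|v_1\|,\|v_2\|\le R,\\
\|G(v,z)\|\le L(z)(1+\|v\|),\qquad |G(v,z)|_H\le L(z)(1+|v|_H).
\end{gather*}
\begin{itemize}
\item[(a)] If every $L_R$ is in $L^\Phi$, then the LDP holds with a good rate function for all $u_0,f,T$ if and only if $G(v)\in M^\Phi$ for all $v\in E$. The rate function is then $I$.
\item[(b)] If $\int_{\{L>1\}}e^{cL^2}d\nu<\infty$ and $\int_{\{L_R>1\}}\exp\big(c_RL_R/\log(e+L_R)\big)d\nu<\infty$ for some $c,c_R>0$, then the LDP holds with the good rate function $I$.
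\end{itemize}
\end{corollary}

Each part of Corollary \ref{cor2} contains Theorems 5.1 and 5.2 of \cite{BPZ}. With $E=H$, each part also contains the result of \cite{WZZ} for equation \eqref{sns} on $D$. The next theorem shows that Assumption \ref{A2} cannot be omitted and that the Osgood condition cannot be weakened.

\begin{theorem}\label{counter}
Let $\omega$ be a modulus that is not Osgood. Take $u_0=e_1$, $f=0$, any $T>0$ and either choice of $E$. There are a finite measure $\nu$ and a bounded coefficient $G$, with values in $\operatorname{span}\{e_1,e_2\}$, such that:
\begin{itemize}
\item[(a)] $\|G(v_1,z)-G(v_2,z)\|\le L(z)|v_1-v_2|_H$ with $L\in\bigcap_{p<\infty}L^p(\nu)$;
\item[(b)] $\|G(v_1)-G(v_2)\|_\Phi\le C\omega(\|v_1-v_2\|)$, and condition (iii) of Theorem \ref{main} holds;
\item[(c)] $\{u^\eps\}$ does not satisfy an LDP on $\UT$ with any rate function, good or not.
\end{itemize}
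If $\omega(r)=r\log^{1+\gamma}(1/r)$ for small $r$, with $\gamma>0$, then in addition $\exp\big(cL/\log^{1+\gamma}(e+L)\big)$ is integrable for some $c>0$.
\end{theorem}

\begin{remark}
The integral condition on $\rho$ in Corollary \ref{cor1} is also optimal; see Proposition \ref{growth}. When $E=V$, we do not decide whether the growth bound in $H$ can be left out of that corollary. By Theorem \ref{main}, this is a purely deterministic question about \eqref{skel}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
On a Polish space, an LDP with a good rate function implies exponential tightness along sequences \cite[Exercise 4.1.10]{DZ}. Thus (i) implies (ii). The rest follows from three claims.

\smallskip\noindent
{\bf Claim-LDP-1.} Under (iii), $u^g$ is unique and $g\mapsto u^g$ is norm continuous on each $S^N$.

\smallskip\noindent
{\bf Claim-LDP-2.} Under (iii), for every $N$ and every family $\varphi_\eps\in\mathcal U^N$, we have $\PP(X^{\eps,\varphi_\eps}=\partial)\to0$, and $\|X^{\eps,\varphi_\eps}-u^{\varphi_\eps}\|_{\UT}\to0$ in probability.

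\smallskip\noindent
{\bf Claim-LDP-3.} Condition (ii) implies (iii).

\smallskip
The conclusions of the first two claims are the two hypotheses of \cite[Theorem 4.4]{LSZZ}, a form of \cite[Theorem 2.4]{BCD}. That theorem yields the LDP with the good rate function $I$. So (iii) implies (i). Finally, $I$ is finite only on continuous paths, and Skorokhod convergence to a continuous path is uniform. Hence the interiors of a Borel set for the two topologies contain the same continuous paths, and so do its closures. This proves the last assertion.

The claims are proved in Propositions \ref{first}, \ref{second} and \ref{nec}.
\end{proof}

\subsection{The first continuity lemma}

Under (O), concavity gives an Osgood modulus $\omega$, depending on $R$, such that
\begin{equation}\label{osg}
\|G_R(v_1)-G_R(v_2)\|_\Phi\le\omega(\|v_1-v_2\|\wedge1),\qquad v_1,v_2\in E.
\end{equation}
Under (iii) we have $G(u_0)\in M^\Phi$. So $G_R$ is then bounded in $L^\Phi$ in both cases of Assumption \ref{A2}.

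\begin{lemma}\label{conv}
Assume (iii). Let $g_n\to g$ in $S^N$ and $R\ge2+\sup_t\|u^g(t)\|$. Let $x_n$ solve $\NS\big(\int_0^\cdot F_R^{g_n}(s,x_n)ds+M_n\big)$, where $\|\cS M_n\|_{\UT}\to0$. Then $\|x_n-u^g\|_{\UT}\to0$.
\end{lemma}
\begin{proof}
Suppose that (O) holds. The set $\{G(u^g(t)):t\le T\}$ is compact in $M^\Phi$, hence exponentially bounded. By Lemma \ref{weak},
\[
\eta_n:=\|\cS M_n\|_{\UT}+\Big\|\cS\int_0^\cdot\!\!\int_ZG(u^g(s),z)(g_n-g)\,d\nu\,ds\Big\|_{\UT}\longrightarrow0 .
\]
Put $d_n(t)=\|x_n-u^g\|_{\Upsilon_t}\wedge1$. Lemma \ref{stab}, together with \eqref{lin}, \eqref{young} and \eqref{osg}, gives
\[
d_n(t)\le C\eta_n+C\int_0^ta_{g_n}\,\omega(d_n)\,ds .
\]
Since $\int_0^Ta_{g_n}\le T+N$, Bihari's lemma shows that $d_n(T)\to0$.

Suppose that (U) holds. By Lemma \ref{comp}, every subsequence has a further subsequence that converges in norm to a solution $x$ of the truncated equation \eqref{tr}. Until $\|x\|$ reaches $R$, this path solves \eqref{skel}, so it coincides with $u^g$. Therefore it never reaches $R$, and $x=u^g$.
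\end{proof}

\begin{proposition}[The first continuity lemma]\label{first}
Claim-LDP-1 holds.
\end{proposition}
\begin{proof}
Uniqueness is assumed in (U). Under (O) it follows from Lemma \ref{pic} with $R$ large. Let $g_n\to g$ in $S^N$ and take $R$ as in Lemma \ref{conv}. By Lemma \ref{pic} or \ref{comp}, equation \eqref{tr} with control $g_n$ has a solution $x_n$. By Lemma \ref{conv}, $x_n\to u^g$. For large $n$ the path $x_n$ therefore stays in the ball of radius $R$, and $x_n=u^{g_n}$.
\end{proof}

\section{Verification of Claim-LDP-2}\label{s4}

\subsection{An estimate of the noise term}

Without Gaussian tails, the entropy of the control does not bound the quadratic variation of the noise term. We therefore estimate the large jumps through their total variation. Write $h^{>K}=h\one_{\{\|h\|>K\}}$.

\begin{lemma}\label{noise}
Suppose that $G_R$ is bounded in $L^\Phi$. Let $\varphi\in\mathcal U^N$, and let $X,M$ be as in Lemma \ref{rep}. For every $K\ge1$ and every stopping time $\tau\le T$,
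\[
\EE\|\cS M\|_{\Upsilon_\tau}\le C\sqrt{\eps K}+\frac CK+C\,\EE\int_0^\tau a_\varphi(t)\,\|G_R(X(t))^{>K}\|_\Phi\,dt,
\]
where $C$ does not depend on $\eps,\varphi,K,\tau$.
\end{lemma}
\begin{proof}
Put $h_t=G_R(X(t-))$. Split $M=M'+M''$, where $M''$ has the integrand $h_t^{>K}$. By $\varphi\le1+|\varphi-1|$ and \eqref{young},
\begin{align*}
\EE\|M'(T)\|^2&\le\eps\,\EE\int_0^T\big(\|h_t\|_{L^2}^2+Ka_\varphi\|h_t\|_\Phi\big)dt\le C\eps K,\\
\EE\operatorname{Var}_{[0,\tau]}M''&\le2\,\EE\int_0^\tau\!\!\int_Z\|h_t^{>K}\|\varphi\,d\nu\,dt\le2\,\EE\int_0^\tau\big(K^{-1}\|h_t\|_{L^2}^2+a_\varphi\|h_t^{>K}\|_\Phi\big)dt .
\end{align*}
Now apply \eqref{lin}.
\end{proof}

\subsection{The second continuity lemma}

\begin{proposition}[The second continuity lemma]\label{second}
Claim-LDP-2 holds.
\end{proposition}
\begin{proof}
By Proposition \ref{first}, the set $\{u^g:g\in S^N\}$ is norm compact. Let $\Lambda$ bound its elements, and put $R=\Lambda+2$. Write $\varphi=\varphi_\eps$, $u=u^\varphi$, $X=X_R^{\eps,\varphi}$ and $d(t)=\|X-u\|_{\Upsilon_t}\wedge1$. By Lemma \ref{rep}, $X^{\eps,\varphi}=X$ on $\{d(T)<1\}$. So it suffices to show that $d(T)\to0$ in probability.

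\smallskip\noindent
{\bf Case (U).} Take $K=\eps^{-1/2}$ in Lemma \ref{noise} and use Lemma \ref{orl}(b). This gives $\|\cS M\|_{\UT}\to0$ in probability. Next, for each $\delta>0$ there is $\eta>0$ with the following deterministic property: if $g\in S^N$, if $x$ solves $\NS(\int_0^\cdot F^g_R(s,x)ds+M_0)$ and if $\|\cS M_0\|_{\UT}<\eta$, then $\|x-u^g\|_{\UT}<\delta$. Indeed, otherwise the compactness of $S^N$ would produce a sequence contradicting Lemma \ref{conv} and Proposition \ref{first}. These two facts prove the assertion.

\smallskip\noindent
{\bf Case (O).} The set $\{G(u^g(t)):g\in S^N,\ t\le T\}$ is compact in $M^\Phi$. Let $\kappa$ be the function associated with it in Lemma \ref{orl}(b). By \eqref{tail} and \eqref{osg},
\[
\|G_R(X(t))^{>K}\|_\Phi\le2\kappa(K/2)+2\omega(d(t)).
\]
As in Lemma \ref{conv}, we have $d(t)\le C\int_0^ta_\varphi\,\omega(d)ds+C\|\cS M\|_{\Upsilon_t}$. Take $K=\eps^{-1/2}$ in Lemma \ref{noise}. We obtain deterministic numbers $\eta_\eps\to0$ such that, for all stopping times $\tau\le T$,
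\begin{equation}\label{stop}
\EE\,d(\tau)\le\eta_\eps+C\,\EE\int_0^\tau a_\varphi\,\omega(d)\,dt .
\end{equation}
The weight $a_\varphi$ is random, so we remove it by a time change. Let
\[
\tau_s=\inf\Big\{t:\int_0^ta_\varphi\,dr>s\Big\}\wedge T,\qquad m(s)=\EE\,d(\tau_s).
\]
Then $\int_0^{\tau_s}a_\varphi\,\omega(d)dt\le\int_0^s\omega(d(\tau_r))dr$. By \eqref{stop} and Jensen's inequality,
\[
m(s)\le\eta_\eps+C\int_0^s\omega(m(r))\,dr .
\]
Since $\tau_{T+N}=T$, Bihari's lemma gives $\EE\,d(T)=m(T+N)\to0$.
\end{proof}

\section{Verification of Claim-LDP-3}\label{s5}

In this section we use Assumption \ref{A2} only through the uniform continuity of $G$ on balls for the norm $\|\cdot\|_\Phi$. Under (U) this continuity follows from \eqref{interp}. We begin with two lemmas on simple controls.

\begin{lemma}\label{tight}
Assume (ii). For every $N$ and every sequence $\eps_n\to0$ there is a compact set $\cK\subset\UT$ such that, for all large $n$ and all simple $g\in S^N$,
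\[
\PP(X^{\eps_n,g}\notin\cK)\le1/10 .
\]
\end{lemma}
\begin{proof}
By the variational representation \cite[Theorem 2.1]{BDM}, every bounded Borel function $\Psi$ satisfies
\[
-\eps\log\EE\,e^{-\Psi(u^\eps)/\eps}\le L_T(g)+\EE\,\Psi(X^{\eps,g}).
\]
Take $m=10(N+1)$, the set $\cK$ from (ii), and $\Psi=m\one_\cK$. For large $n$ the left side is at least $m-\eps_n\log2$. Hence $m\,\PP(X^{\eps_n,g}\notin\cK)\le N+\eps_n\log2\le N+1$.
\end{proof}

\begin{lemma}\label{extra}
Let $g$ and $\varphi\ge g$ be simple, and let $(s_i,z_i)$ be the points of $\sN^{\varphi/\eps}-\sN^{g/\eps}$. Let $u_R^g$ be the solution from Lemma \ref{pic}. Then $X=X_R^{\eps,\varphi}$ satisfies
\[
\|X-u_R^g\|_{\Upsilon_t}\wedge1\le C_*\Big(\zeta+\sum_{s_i\le t}\eps\|G_R(X(s_i-),z_i)\|\Big),\qquad t\le T,
\]
where $\EE\zeta^2\le C_*\eps$ and $C_*$ does not depend on $\varphi$ or $\eps$.
\end{lemma}
\begin{proof}
The process $X$ solves $\NS(\cdot)$ with the input
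\[
\int_0^tF_R^g(s,X)ds+M^g(t)+\eps\sum_{s_i\le t}G_R(X(s_i-),z_i),\qquad M^g=\eps\int_0^\cdot\!\!\int_ZG_R(X(s-),z)\,\widetilde\sN^{g/\eps}(dz,ds).
\]
Put $\zeta=\|\cS M^g\|_{\UT}$. As $g$ is bounded, \eqref{lin} gives $\EE\zeta^2\le C\eps$. As $g$ is simple, $F_R^g(t,\cdot)$ is bounded and Lipschitz, uniformly in $t$. Lemma \ref{stab}, \eqref{lin} and Gronwall's lemma finish the proof.
\end{proof}

\begin{proposition}\label{nec}
Claim-LDP-3 holds.
\end{proposition}
\begin{proof}
{\bf Step 1. Simple controls do not cause blow-up.} Fix $N$. Take $\cK$ from Lemma \ref{tight} for $\eps_n=1/n$, and take $R$ larger than $\|x\|_{\UT}$ for all $x\in\cK$. Let $g\in S^N$ be simple. By Lemma \ref{rep}, $X_R^{\eps_n,g}\in\cK$ with probability at least $9/10$ for large $n$. By Lemma \ref{extra} with $\varphi=g$, this process converges to $u_R^g$ in probability. Hence $u_R^g\in\cK$, and $u^g:=u_R^g$ solves \eqref{skel} on $[0,T]$.

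\smallskip\noindent
{\bf Step 2. Exponential moments.} Let $g$ be simple, $t_0<T$ and $v=u^g(t_0)$. Suppose that $G(v)\notin M^\Phi$. We shall contradict Lemma \ref{tight} by creating two large jumps close to $t_0$ at bounded cost. We may assume that $g=1$ after time $t_0$.

Since $G(v)\in L^2(\nu;E)$, there is $\lambda\ge1$ with $\int_{\{\|G(v)\|\ge1\}}e^{\lambda\|G(v)\|}d\nu=\infty$. So for infinitely many integers $r$ there is a Borel set $\Gamma_r$, contained in some $Z_n$, such that
\[
\nu(\Gamma_r)\ge e^{-2\lambda r},\qquad r\le\|G(v,z)\|<r+1\quad\text{for }z\in\Gamma_r .
\]
Choose $\delta\in(0,1)$ such that $\|G(v')-G(v)\|_\Phi\le1/(6\lambda)$ whenever $\|v'-v\|\le\delta$. For such $v'$, Chebyshev's inequality gives
\begin{equation}\label{bad}
\nu\big(\|G(v')-G(v)\|>r/2\big)\le1/\Phi(3\lambda r).
\end{equation}
Take $R=2+\sup_t\|u^g(t)\|$ and the constant $C_*$ of Lemma \ref{extra}. Put
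\[
\alpha=\frac\delta{24C_*},\qquad \eps=\frac\alpha r,\qquad J=(t_0,t_0+\eps],\qquad \varphi=g+\frac{\one_{J\times\Gamma_r}}{\nu(\Gamma_r)} .
\]
The control $\varphi$ is simple. Since $\ell(1+y)\le y\log(1+y)$, we have $L_T(\varphi)\le L_T(g)+\eps\log(1+e^{2\lambda r})$, which is bounded in $r$.

Let $X=X_R^{\eps,\varphi}$. The number of the extra points $(s_i,z_i)$ is Poisson with mean $1$. Call such a point \emph{bad} if
\[
\|X(s_i-)-v\|\le\delta\qquad\text{and}\qquad\|G(X(s_i-),z_i)-G(v,z_i)\|>r/2 .
\]
By compensation and \eqref{bad}, the expected number of bad points is at most $e^{2\lambda r}/\Phi(3\lambda r)$, which tends to $0$. Hence, with probability tending to $1/(2e)$, there are exactly two extra points, neither is bad, and $C_*\zeta<\delta/4$. We work on this event, with $r$ so large that $\|u^g-v\|<\delta/2$ on $J$.

If $\|X(s_i-)-v\|\le\delta$, then the jump of $X$ at $s_i$ has norm in $[\alpha/2,3\alpha]$. By Lemma \ref{extra} this condition holds at $s_1$. Applying the lemma again, we see that it holds at $s_2$, and then that
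\[
\|X-u^g\|_{\UT}\le\delta/4+6C_*\alpha=\delta/2 .
\]
Thus $X^{\eps,\varphi}=X$, and this path has two jumps of norm at least $\alpha/2$ in an interval of length $\eps$. A given compact subset of $D([0,T];E)$ contains no such path when $\eps$ is small. As $1/(2e)>1/10$, this contradicts Lemma \ref{tight}. Hence $G(v)\in M^\Phi$. Since $M^\Phi$ is closed, the same is true for $t_0=T$.

\smallskip\noindent
{\bf Step 3. General controls.} Let $g\in S^N$, and put $u_n=u^{g^{(n)}}$ with $g^{(n)}$ as in \eqref{gn}. By Step 1, a subsequence of $u_n$ converges in $\UT$ to some $u$. The paths are continuous, so $u$ is continuous and the convergence is in norm. Hence $\sup_t\|G(u_n(t))-G(u(t))\|_\Phi\to0$, and $G(u(t))\in M^\Phi$ by Step 2. By \eqref{young}, \eqref{gn} and dominated convergence,
\[
\int_0^T\!\!\int_Z\big\|G(u_n)(g^{(n)}-1)-G(u)(g-1)\big\|\,d\nu\,dt\longrightarrow0 .
\]
By \eqref{B} the other terms of \eqref{skel} also converge. So $u$ solves \eqref{skel}, and (iii) holds.
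\end{proof}

\section{Explicit conditions on the coefficient}\label{s6}

\begin{proof}[Proof of Corollary \ref{cor1}]
Necessity is condition (iii) at $t=0$. For sufficiency we must solve \eqref{skel} on $[0,T]$. Let $g\in S^N$, and consider the solution $u=u_R^g$ from Lemma \ref{pic} until its norm first reaches $R$. Put $p=(1+|u|_H^2)^{1/2}$. By \eqref{en1} and \eqref{young},
\[
p'\le\big(\|f\|_{V'}^2+a_g\big)\rho(p).
\]
Since $\int_1^\infty dr/\rho=\infty$, this bounds $p$ independently of $R$. Then \eqref{en1} also bounds $\int\|u\|_V^2dt$. If $E=V$, put $q=(1+\|u\|_V^2)^{1/2}$. By \eqref{en2},
\[
q'\le\big(C|u|_H^2\|u\|_V^2+|f|_H^2+a_g\big)\rho(q),
\]
which bounds $q$ independently of $R$. So for large $R$ the norm of $u$ never reaches $R$, and $u$ solves \eqref{skel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Assumption \ref{A1} holds, and so do the growth conditions of Corollary \ref{cor1} with $\rho(r)=C(1+r)$. In case (a), condition (O) holds with a linear modulus.

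In case (b) we have $L\in M^\Phi$, so it remains to check (O). Let $\|v_1\|,\|v_2\|\le R$, $\delta=\|v_1-v_2\|$ and $\Delta=\|G(v_1,\cdot)-G(v_2,\cdot)\|$. Then $\Delta\le\min\{\delta L_R,CL\}$. Put $\Gamma=\{L_R>\delta^{-3}\}$ and $\widetilde L=L_R/\log(e+L_R)$, so that $\widetilde L\in L^\Phi$. Outside $\Gamma$ we have $\Delta\le\delta\log(e+\delta^{-3})\widetilde L$. On $\Gamma$ we use the Cauchy-Schwarz inequality and $2CL/\delta\le cL^2+C'\delta^{-2}$. For small $\delta$ they give
\[
\Big(\int_\Gamma\Phi(\Delta/\delta)d\nu\Big)^2\le\nu(\Gamma)\int_\Gamma e^{2CL/\delta}d\nu\le C''\exp\Big(-\frac{c_R\,\delta^{-3}}{\log(e+\delta^{-3})}+\frac{C'}{\delta^2}\Big)\le1 .
\]
Thus $\|\Delta\|_\Phi\le C\delta\log(e+1/\delta)$ for small $\delta$. By subdividing segments, the same bound holds on the whole ball. This modulus is Osgood.
\end{proof}

\begin{proposition}\label{growth}
Let $\rho>0$ be nondecreasing and locally Lipschitz on $[0,\infty)$, with $\int_1^\infty dr/\rho<\infty$. There is a coefficient satisfying Assumption \ref{A1} and (O), with $G(v)\in M^\Phi$ and $\|G(v)\|_\Phi\le C\rho(|v|_H)$ for all $v$, for which (i) fails when $u_0=e_1$ and $f=0$.
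\end{proposition}
\begin{proof}
Take $\nu(dz)=e^{-z}dz$ on $[0,\infty)$, $\xi=\langle v,e_1\rangle_H$, $m=\log(e+\xi_+)$ and
\[
G(v,z)=\rho(\xi_+)\min\{z,m\}\,e_1 .
\]
The stated properties are clear. Let $K>1/T$ and $s(t)=(1-Kt)^{-1}$, so that $s'=Ks^2$. On $[0,1/K)$ let $u$ solve $u'+Au+B(u)=s'e_1$ with $u(0)=e_1$. Then $|u|_H\le s$. Since $|\langle B(u),e_1\rangle|\le C|u|_H^2$, we have $\xi'\ge s'/2$ along $u$ if $K$ is large. Hence $s/2\le\xi\le s$, and $u$ blows up at time $1/K$.

The path $u$ solves \eqref{skel} with $g=1+\vartheta(t)\one_{\{z>m\}}$, where $\vartheta=s'e^m/(m\rho(\xi))$ and $m,\xi$ are evaluated at $u(t)$. Put $g=1$ for $t\ge1/K$. Since $\log(1+\vartheta)\le Cm$,
\[
L_T(g)\le\int_0^{1/K}e^{-m}\vartheta\log(1+\vartheta)\,dt\le C\int_1^\infty\frac{ds}{\rho(s/2)}<\infty .
\]
By uniqueness (iii) fails, and therefore so does (i).
\end{proof}

\section{Failure of the LDP without the Osgood condition}\label{s7}

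In the example below, one type of jump is tangent to the unit sphere of $H$, so that only second order effects can push the solution outside the sphere. A second type of jump can amplify such a small excursion at finite cost. We place the region where this second type acts so that it is reached for some values of $\eps$ and missed for others.

\begin{proof}[Proof of Theorem \ref{counter}]
{\bf Step 1. The coefficient.} Replacing $\omega(r)$ by $\min\{\omega(r),\sqrt r\}$, we may assume that $\omega(r)\le\sqrt r$. For $s\ge1$ put $\psi(s)=1/\omega(1/s)$. Then $\psi$ is nondecreasing, $\psi(s)\ge\sqrt s$, and $\psi(s)/s$ is nonincreasing. Hence
\begin{equation}\label{psi}
\frac{\psi(s)\log s}s\le\int_1^\infty\frac{\psi(r)}{r^2}\,dr=\int_0^1\frac{dr}{\omega(r)}<\infty .
\end{equation}
Let $Z=\{0\}\cup[1,\infty)$ and $\nu=\delta_0+\mu$, where $\mu$ is the measure on $[1,\infty)$ with $\mu([s,\infty))=e^{-\psi(s)}$.

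Write $\xi=\langle v,e_1\rangle_H$ and $\theta=\langle v,e_2\rangle_H$. Let $\chi(\xi,\theta)\in[0,1]$ be Lipschitz, equal to $1$ on $W=\{|\xi-1|\vee|\theta|\le1/4\}$, and equal to $0$ where $|\xi-1|\vee|\theta|\ge1/2$. With $\eps_n=2^{-8^n}$, define
\begin{gather*}
q(\theta)=\min\Big\{|\theta|,\ \inf_{n\ge1}\big(|\theta-\eps_n|+\eps_n^2/4\big)\Big\},\qquad p=\xi^2+\theta^2-1-q(\theta),\qquad d=\chi\,p_+,\\
\sigma(d,z)=\min\big\{(zd-\sqrt d)_+,1\big\},\\
G(v,0)=\chi\,(\xi e_2-\theta e_1),\qquad G(v,z)=\sigma(d,z)\,e_1\quad\text{for }z\ge1 .
\end{gather*}
The function $d$ is Lipschitz in $(\xi,\theta)$. Where $zd>\sqrt d$, the derivative of $zd-\sqrt d$ in $d$ lies in $(z/2,z)$. So, by concavity of $\omega$,
\[
|\sigma(d,z)-\sigma(d',z)|\le\min\{z|d-d'|,1\}\le\psi(z)\,\omega(|d-d'|).
\]
Also $\mu(\psi\ge t)\le e^{-t}$, so $\psi\in L^\Phi(\mu)$. This proves (a) with $L(z)=C(1+z)$, the inequality in (b), and the last assertion of the theorem. Since $G$ is bounded, Lemma \ref{comp} and the bounds \eqref{en1}, \eqref{en2} give a solution of \eqref{skel} on $[0,T]$ for every $g\in\mathbb S$. So (iii) holds.

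By \cite[Theorems 3.1 and 4.1]{BPZ}, the solution $u=u^\eps$ is global. Between jumps it satisfies $u'+Au+B(u)=-\int G(u,z)\nu(dz)$. Note that $\langle G(v,z),v\rangle_H\ge0$ and $|\langle B(v),e_i\rangle|\le\|\nabla e_i\|_\infty|v|_H^2$. So there is a constant $c_0$ such that, between jumps,
\begin{equation}\label{drift}
\tfrac d{dt}|u|_H^2\le-2\lambda_1|u|_H^2,\qquad\text{and}\qquad|\xi'|,|\theta'|\le c_0\ \text{ while }|u|_H\le2 .
\end{equation}
From now on $\xi,\theta,p,d$ are evaluated along $u$. Put $\Xi^\eps=\sup_{t\le T}\xi(t)$ and $a=1/10$.

\smallskip\noindent
{\bf Step 2. No escape for $\eps=\eps_k/40$, with $k$ large.} Let $\tau$ be the first time at which a mark $z\ge1$ produces a nonzero jump. Put $Q=|u|_H^2-1-5\eps\theta$, so that $Q(0)=0$.

A jump with mark $0$ increases $|u|_H^2$ by $\eps^2\chi^2(\xi^2+\theta^2)\le\frac52\eps^2\chi$, and it increases $\theta$ by $\eps\chi\xi\ge\eps\chi/2$. So it does not increase $Q$. If $0\le Q\le1$, then $1/2\le|u|_H^2\le4$, and \eqref{drift} gives $Q'\le-\lambda_1+5c_0\eps<0$. Therefore $Q\le0$ on $[0,\tau)$. On that interval it follows that $\xi^2\le1+10\eps$ and $p\le5\eps\theta-q(\theta)$.

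Suppose that $d>0$ at some time before $\tau$. Then $\theta>0$, and for some $n$ we have
\[
|\theta-\eps_n|+\eps_n^2/4<5\eps\theta .
\]
This forces $\theta<2\eps_n$, and then $\eps_n<40\eps=\eps_k$. Hence $n\ge k+1$ and $d\le10\eps\eps_n\le\eps_{k+1}$. A mark $z\ge1$ produces a nonzero jump only if $z>d^{-1/2}$. Consequently
\[
\PP(\tau\le T)\le T\eps^{-1}\exp\big(-\psi(\eps_{k+1}^{-1/2})\big)\le T\eps^{-1}\exp\big(-(40\eps)^{-2}\big).
\]
We conclude that
\begin{equation}\label{up}
\eps\log\PP(\Xi^\eps>1+a/4)\longrightarrow-\infty\qquad\text{along }\eps=\eps_k/40 .
\end{equation}

\smallskip\noindent
{\bf Step 3. Escape for $\eps=\eps_n$, with $n$ large.} Let $b=\min\{T,1/(8c_0)\}$, $m=\log_2(2/\eps)$ and $K=\lfloor a/\eps\rfloor$. Starting at time $0$, take $m+1$ consecutive intervals of length $\eps^3$, followed by $K$ intervals of length $b\eps$. Their total length is less than $T$. Let $\Omega_\eps$ be the event that $\sN^{1/\eps}$ has exactly one point in each interval, with the following marks:
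\begin{itemize}
\item $z=0$ in the first interval;
\item $z\ge4/\eps$ in each of the next $m$ intervals;
\item $z\ge4/(j\eps)$ in the $j$-th of the last $K$ intervals.
\end{itemize}
Then
\[
\PP(\Omega_\eps)\ge e^{-\nu(Z)T/\eps}\,\eps^2\,\big(\eps^2e^{-\psi(4/\eps)}\big)^m\prod_{j=1}^Kb\,e^{-\psi(4/(j\eps))}.
\]
By \eqref{psi}, $\eps m\psi(4/\eps)$ is bounded, and $\eps\sum_{j\le K}\psi(4/(j\eps))\le\int_0^a\psi(4/x)dx<\infty$. Hence $\PP(\Omega_\eps)\ge e^{-C/\eps}$.

We now follow the path on $\Omega_\eps$ through these intervals. The $H$-norms of the jumps add up to at most $a+o(1)$. By \eqref{drift}, $|u|_H\le2$, and the drift moves $\xi$ and $\theta$ by at most $a/8+o(1)$ in total. So $(\xi,\theta)$ stays in $W$. There we have $d=p_+\le1$, and $|p'|\le4c_0$ between jumps. A jump $\eps\sigma e_1$ increases $p$ by at least $\frac32\eps\sigma$.

At the end of the first interval, $(\xi,\theta)=(1,\eps)+O(\eps^3)$. Since $q(\eps_n)\le\eps_n^2/4$, we have $p\ge\eps^2/2$ at that time.

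Suppose that one of the next $m$ intervals starts with $p=p_0\ge\eps^2/2$. Just before its jump, $p\ge p_0/2$, so $z\sqrt p\ge2$. Hence
\[
\sigma\ge\min\{zp/2,1\}\ge\min\{p_0/\eps,1\}.
\]
The drift costs at most $4c_0\eps^3\le\frac12\min\{p_0,\eps\}$. So the interval ends with $p\ge p_0+\min\{p_0,\eps\}$. After these $m$ intervals, $p\ge\eps$.

Suppose that the $j$-th of the last $K$ intervals starts with $p\ge j\eps$. The drift costs at most $4c_0b\eps\le\eps/2$. So $zp\ge2$ just before the jump, which gives $\sigma=1$, and the interval ends with $p\ge(j+1)\eps$. By induction, each of the last $K$ jumps equals $\eps e_1$. At the end we therefore have $\xi\ge1+a-a/8-o(1)$. We conclude that
\begin{equation}\label{low}
\liminf_{n\to\infty}\eps_n\log\PP(\Xi^{\eps_n}\ge1+a/2)>-\infty .
\end{equation}

\smallskip\noindent
{\bf Step 4. Conclusion.} The functional $\Xi(x)=\sup_t\langle x(t),e_1\rangle_H$ is continuous on $\UT$. Suppose that an LDP holds. By \eqref{up} and the lower bound, the rate function is infinite on the open set $\{\Xi>1+a/4\}$. The upper bound for its closed subset $\{\Xi\ge1+a/2\}$ then contradicts \eqref{low}.
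\end{proof}

\appendix
\section{The Orlicz norm}

\begin{lemma}\label{orl}
\begin{itemize}
\item[(a)] We have $\|h\|_{L^2}\le\sqrt2\|h\|_\Phi$, and $r|y-1|\le\Phi(r)+\ell(y)$ for $r,y\ge0$. Moreover,
\begin{gather}
\int_Z\|h(z)\|\,|g(t,z)-1|\,\nu(dz)\le a_g(t)\|h\|_\Phi,\label{young}\\
\|h^{>K}\|_\Phi\le2\|k^{>K/2}\|_\Phi+2\|h-k\|_\Phi.\label{tail}
\end{gather}
\item[(b)] The space $M^\Phi$ is closed in $L^\Phi$, and its compact subsets are exponentially bounded. If $\mathcal C$ is exponentially bounded, then $\kappa(K):=\sup_{h\in\mathcal C}\|h^{>K}\|_\Phi\to0$ as $K\to\infty$.
\item[(c)] If $G_R(E)$ is exponentially bounded, then for all $\lambda,\eta>0$ there is $C$ such that
\begin{equation}\label{interp}
\int_Z\Phi\big(\lambda\|G_R(v_1)-G_R(v_2)\|\big)d\nu\le\eta+C\|v_1-v_2\|^2,\qquad v_1,v_2\in E .
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first bound follows from $\Phi(r)\ge r^2/2$. The Legendre transform of $\Phi$ is $\ell(1+\cdot)$, and $\ell(1+s)\le\ell(1-s)$ for $s\in[0,1]$. This gives the pointwise inequality. Taking $r=\|h(z)\|/\|h\|_\Phi$ in it gives \eqref{young}. For \eqref{tail}, note that at a point where $\|h\|>K$ we have either $\|k\|\ge\|h\|/2>K/2$ or $\|h\|\le2\|h-k\|$.

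(b) By convexity, $2\Phi(\lambda\|h\|)\le\Phi(2\lambda\|k\|)+\Phi(2\lambda\|h-k\|)$. This shows that $M^\Phi$ is closed. Applied with $k$ in a finite $1/(2\lambda)$-net, it also gives the assertion on compact sets. The last assertion holds because $\Phi(\lambda r)/\Phi(2\lambda r)\to0$ as $r\to\infty$.

(c) For every $\eta'>0$ there is $C$ with $\Phi(\lambda r)\le\eta'\Phi(2\lambda r)+Cr^2$. The differences $G_R(v_1)-G_R(v_2)$ form an exponentially bounded set. Integrate and use Assumption \ref{A1}.
\end{proof}

\section{The truncated skeleton equation}

This appendix concerns the equation
\begin{equation}\label{tr}
u'+Au+B(u)=f+F_R^g(t,u),\qquad u(0)=u_0 .
\end{equation}

\begin{lemma}\label{pic}
Suppose either that $g$ is simple, or that $g\in\mathbb S$, (O) holds and $G(u_0)\in L^\Phi$. Then \eqref{tr} has a unique solution $u_R^g$ on $[0,T]$, and uniqueness also holds on each subinterval $[0,t]$.
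\end{lemma}
\begin{proof}
There are $a\in L^1(0,T)$ and an Osgood modulus $\omega$ such that
\[
\|F_R^g(t,v)\|\le a(t),\qquad\|F_R^g(t,v_1)-F_R^g(t,v_2)\|\le a(t)\,\omega(\|v_1-v_2\|\wedge1).
\]
For simple $g$ this follows from the Cauchy-Schwarz inequality, with a linear $\omega$. In the other case it follows from \eqref{young} and \eqref{osg}.

Put $w_1=\mathcal N(0)$ and $w_{k+1}=\mathcal N(F_R^g(\cdot,w_k))$. This sequence is norm bounded. By Lemma \ref{stab}, the functions $d_{j,k}(t)=\|w_j-w_k\|_{\Upsilon_t}\wedge1$ satisfy
\[
d_{j+1,k+1}(t)\le C\int_0^ta\,\omega(d_{j,k})\,ds .
\]
By Fatou's lemma, $d=\limsup_{j,k\to\infty}d_{j,k}$ satisfies $d(t)\le C\int_0^ta\,\omega(d)ds$. So $d=0$, and $w_k$ converges to a solution. The same inequality, applied to two solutions, gives uniqueness.
\end{proof}

\begin{lemma}\label{weak}
Suppose that $h:[0,T]\times Z\to E$ satisfies $\int_0^T\!\int_Z\Phi(\lambda\|h\|)\,d\nu\,dt<\infty$ for every $\lambda$. If $g_n\to g$ in $S^N$, then
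\[
\Big\|\cS\int_0^\cdot\!\!\int_Zh\,(g_n-g)\,d\nu\,ds\Big\|_{\UT}\longrightarrow0 .
\]
\end{lemma}
\begin{proof}
By \eqref{lin} and the space-time version of \eqref{young}, this quantity is at most $4(N+1)$ times the Orlicz norm of $h$ for the measure $dt\otimes\nu$. By dominated convergence, $h$ can be approximated in this norm by linear combinations of functions $\phi\,e_i$ with $0\le\phi\in C_c([0,T]\times Z)$. To see this, first project onto finitely many modes, then truncate, and then apply Lusin's theorem. So we may assume that $h=\phi\,e_i$.

The nondecreasing functions $t\mapsto\int_0^t\!\int\phi g_n$ converge pointwise to the continuous function $t\mapsto\int_0^t\!\int\phi g$. Hence $m_n(t)=\int_0^t\!\int\phi\,(g_n-g)$ tends to $0$ uniformly. Finally,
\[
\cS(m_ne_i)(t)=\Big(m_n(t)-\lambda_i\int_0^te^{-\lambda_i(t-s)}m_n(s)\,ds\Big)e_i .\qedhere
\]
\end{proof}

\begin{lemma}\label{comp}
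Suppose that $G_R(E)$ is exponentially bounded. Let $g_n\to g$ in $S^N$, and let $x_n$ solve $\NS\big(\int_0^\cdot F_R^{g_n}(s,x_n)ds+M_n\big)$ with $\|\cS M_n\|_{\UT}\to0$. Then a subsequence of $x_n$ converges in norm to a solution of \eqref{tr}. In particular, \eqref{tr} has a solution for every $g\in\mathbb S$.
\end{lemma}
\begin{proof}
By \eqref{young}, the functions $h_n=F_R^{g_n}(\cdot,x_n)$ are bounded in $L^1(0,T;E)$. Hence $\bar x_n=\mathcal N(h_n)$ is bounded in $L^2(0,T;E_1)$, and $\bar x_n'$ is bounded in $L^1(0,T;E_{-1})$. By Lemma \ref{stab}, $\|x_n-\bar x_n\|_{\UT}\to0$. By the Aubin-Lions-Simon theorem \cite[Corollary 4]{Simon}, a subsequence of $\bar x_n$, and hence of $x_n$, converges in $L^2(0,T;E)$ to some $x$.

By Lemma \ref{orl}(a) and \eqref{interp} with $\eta=1$, for every $\lambda>0$ we have
\[
\int_0^T\!\!\int_Z\|G_R(x_n)-G_R(x)\|\,|g_n-1|\,d\nu\,dt\le\frac1\lambda\Big(N+T+C_\lambda\int_0^T\|x_n-x\|^2dt\Big).
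\]
So the left side tends to $0$. Put $h=F_R^g(\cdot,x)$. Together with Lemma \ref{weak}, this gives $\cS\int_0^\cdot(h_n-h)ds\to0$ in norm. By Lemma \ref{stab}, $\bar x_n\to\mathcal N(h)$ in norm. Therefore $x=\mathcal N(h)$, which is \eqref{tr}.

For the last assertion, take $g_n=g^{(n)}$, $M_n=0$ and the solutions from Lemma \ref{pic}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAPR} A. Agazzi, L. Andreis, R. I. A. Patterson, D. R. M. Renger, Large deviations for Markov jump processes with uniformly diminishing rates, arXiv:2102.13040.
\bibitem{BBRZ} M. Bazhba, J. Blanchet, C.-H. Rhee, B. Zwart, Sample path large deviations for L\'evy processes and random walks with Weibull increments, Ann. Appl. Probab. 30 (2020), 2695--2739.
\bibitem{BPZ} Z. Brze\'zniak, X. Peng, J. Zhai, Well-posedness and large deviations for 2D stochastic Navier-Stokes equations with jumps, J. Eur. Math. Soc. 25 (2023); arXiv:1908.06228. Statement numbers refer to the version of September 2021.
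\bibitem{BCD} A. Budhiraja, J. Chen, P. Dupuis, Large deviations for stochastic partial differential equations driven by a Poisson random measure, Stochastic Process. Appl. 123 (2013), 523--560.
\bibitem{BDM} A. Budhiraja, P. Dupuis, V. Maroulas, Variational representations for continuous time processes, Ann. Inst. Henri Poincar\'e Probab. Stat. 47 (2011), 725--747.
\bibitem{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.
\bibitem{FZ} S. Fang, T. Zhang, A study of a class of stochastic differential equations with non-Lipschitzian coefficients, Probab. Theory Related Fields 132 (2005), 356--390.
\bibitem{GS} A. Ganguly, P. Sundar, A class of stochastic partial differential equations with jumps in fluid dynamics: large and moderate deviation asymptotics, arXiv:2610.05837.
\bibitem{Leo} C. L\'eonard, Large deviations for Poisson random measures and processes with independent increments, Stochastic Process. Appl. 85 (2000), 93--121.
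\bibitem{LSZZ} W. Liu, Y. Song, J. Zhai, T. Zhang, Large and moderate deviation principles for McKean-Vlasov SDEs with jumps, Potential Anal. 59 (2023); arXiv:2011.08403.
\bibitem{LS} J. Lynch, J. Sethuraman, Large deviations for processes with independent increments, Ann. Probab. 15 (1987), 610--627.
\bibitem{SLS} Z. Shen, X. Li, C. Sun, Well-posedness and large deviations for 3D primitive equations with jumps, arXiv:2611.07274.
\bibitem{Simon} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.
\bibitem{Temam} R. Temam, Navier-Stokes Equations: Theory and Numerical Analysis, AMS Chelsea, 2001.
\bibitem{WZZ} W. Wu, J. Zhai, J. Zhu, Large deviations for locally monotone stochastic partial differential equations driven by L\'evy noise, arXiv:2401.11385.
\bibitem{XZ} T. Xu, T. Zhang, Large deviation principles for 2-D stochastic Navier-Stokes equations driven by L\'evy processes, J. Funct. Anal. 257 (2009), 1519--1545.
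\bibitem{ZZ} J. Zhai, T. Zhang, Large deviations for 2-D stochastic Navier-Stokes equations driven by multiplicative L\'evy noises, Bernoulli 21 (2015), 2351--2392.
\end{thebibliography}

\end{document}
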